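\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title{One Distance Determines a Closed Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\named}[2]{\vskip 5pt\noindent\textbf{#1:} \textit{#2}\vskip 5pt}
\newcommand{\example}[2]{\vskip 5pt\noindent\textbf{Example #1:} #2\vskip 5pt}
\newcommand{\proofof}[1]{\vskip 5pt\noindent\underline{\textit{Proof of #1.}}\vskip 5pt}

\begin{document}

\begin{abstract}
Mainkar and Schmidt conjectured that a function from a complete Riemannian manifold to itself is an isometry as soon as it preserves one distance smaller than the convexity radius. We prove this for all closed surfaces and all Cartan--Hadamard surfaces, with no further assumption on the function. On a closed manifold of any dimension at least two, we prove it for bijections that preserve the distance in both directions, excluding at most finitely many distances.
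\end{abstract}
\maketitle

\section{\bf Introduction}

A function $f:X\to Y$ between metric spaces \textit{preserves} a distance $r>0$ occurring in $X$ if $d(x,y)=r$ implies $d(f(x),f(y))=r$. It \textit{strongly preserves} $r$ if the converse holds as well. As in \cite{MS}, the sets of such distances are denoted $P_f$ and $SP_f$. Beckman and Quarles \cite{BQ} showed that a self-map of a Euclidean space of dimension at least two with $P_f\neq\emptyset$ is an isometry. Mainkar and Schmidt \cite{MS} proposed a Riemannian version in terms of the convexity radius $\conv(X)$. Throughout, manifolds are smooth, connected, complete, without boundary, and of dimension at least two.

\named{Conjecture}{Let $X$ be a Riemannian manifold and $f:X\to X$ any function. If $P_f$ meets $(0,\conv(X))$, then $f$ is an isometry.}

For arbitrary functions, the cases recorded in the literature are the simply connected spaces of constant curvature; see \cite{MS} for references, and \cite{Ge} for an analogue in normed planes. Results in variable curvature assume that $f$ is a bijection which strongly preserves a distance. For such maps, Berestovskii \cite{Be} and Andreev \cite{An} treated Cartan--Hadamard manifolds. Mainkar and Schmidt treated two incommensurable distances, two-point homogeneous spaces with $r<\frac23\conv(X)$, and periodic geodesic flows whose period is incommensurable with $r$.

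Our main result settles the conjecture for every closed surface.

\named{Theorem A}{Let $X$ and $Y$ be Riemannian surfaces with $X$ closed. Any function $f:X\to Y$ that preserves a distance $r<\min\{\conv(X),\conv(Y)\}$ is a Riemannian covering. If $Y=X$, then $f$ is an isometry.}

The bound on $r$ is sharp, and compactness is needed in the last assertion.

\example{1}{The map of the unit sphere that exchanges the two poles and fixes all other points preserves the distance $\pi/2=\conv(S^2)$; see \cite[Example 2]{MS}.}

\example{2}{Map the fundamental group of a closed orientable hyperbolic surface onto $\langle a,t\mid tat^{-1}=a^2\rangle$, and let $X$ be the cover corresponding to the preimage $\Lambda$ of $\langle a\rangle$. A lift of $t$ conjugates $\Lambda$ onto a subgroup of index two, and so induces a two-sheeted Riemannian covering $X\to X$. This map preserves every distance below $\conv(X)>0$. (For earlier self-covering surfaces, see \cite{JMP}.)}

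Thus a Riemannian covering is the most one can expect on a noncompact surface.

\named{Theorem B}{Let $X$ and $Y$ be Riemannian surfaces with $X$ of nonpositive curvature. Any function $f:X\to Y$ that preserves a distance $r<\min\{\conv(X),\conv(Y)\}$ is a Riemannian covering. In particular, the conjecture holds for Cartan--Hadamard surfaces.}

In higher dimensions we keep the hypotheses that \cite{MS} places on $f$, but allow every closed manifold. A number $\omega$ is an \textit{eigenfrequency} of the geodesic flow $\phi_t$ if $u\circ\phi_t=e^{i\omega t}u$ for some nonzero $L^2$ function $u$ on the unit cotangent bundle.

\named{Theorem C}{For each closed Riemannian manifold $X$ there is a finite set $F\subset(0,\conv(X))$ with the following property. If $f:X\to X$ is surjective or continuous and $SP_f$ meets $(0,\conv(X))\setminus F$, then $f$ is an isometry. For each $r\in F$, some nonzero integer multiple of $2\pi/r$ is an eigenfrequency of the geodesic flow.}

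So $F$ is empty if the flow is weakly mixing. If the flow has period $1$, then $F\subset\mathbb Q$, which is Theorem C of \cite{MS}.

The method of \cite{MS} is to produce smaller and smaller preserved distances. We instead prove that $f$ is smooth, and then ask whether the spheres of one radius determine a metric.

\named{Covering Theorem}{Let $X$ and $Y$ be Riemannian surfaces, and let $f:X\to Y$ preserve a distance $r<\min\{\conv(X),\conv(Y)\}$. Then $f$ is a smooth covering map. It carries the closed disc of radius $r$ about each $x$ diffeomorphically onto the one about $f(x)$.}

The metric of $X$ and the metric pulled back from $Y$ now have the same circles of radius $r$, and therefore the same geodesic flow at time $r$. A proof that they are equal has to use that they are Riemannian.

\example{3}{On the unit sphere, the geodesic flow at time $r=2\pi/m$, $m\geq5$, has finite order. It therefore commutes with homogeneous symplectomorphisms that are close to the identity and do not preserve the norm. Pulling back the norm by one of them gives a different Finsler metric with the same circles of radius $r$.}

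Call a function on the unit cotangent bundle \textit{polynomial} if it is the restriction of a smooth function on $T^*X$ that is a polynomial of bounded degree on each fiber. A metric is \textit{Zoll} if all its geodesics are simple closed curves of the same length.

\named{Periodicity Theorem}{Let $X$ be a closed orientable surface and $0<r<\frac12\inj(X)$. If some polynomial function is invariant under $\phi_r$ but not under the whole geodesic flow, then $X$ is a sphere with a Zoll metric.}

\named{Zoll Theorem}{Two Zoll metrics on $S^2$ with injectivity radii greater than $2r$ are equal if they have the same closed disc of radius $r$ about every point.}

The Periodicity Theorem is related to Pries' theorem \cite{Pr} that an equicontinuous geodesic flow on a closed surface is periodic. Here equicontinuity is available only locally, on a dense open set. The Zoll Theorem starts from the twistor construction of LeBrun and Mason \cite{LM1,LM2}, read as a source of fiberwise holomorphic first integrals (compare \cite{BP}). We show that the integrals of the two metrics lie in one finite-dimensional Lie algebra, and we decompose this algebra under $\mathfrak{sl}_2(\C)$.

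We do not decide whether the covering in the Covering Theorem is Riemannian for every noncompact surface, nor whether the set $F$ is really needed.

Section \ref{cover} proves the Covering Theorem, and section \ref{spheres} collects facts about metrics with the same spheres. The Periodicity and Zoll Theorems occupy sections \ref{period} and \ref{zoll}. Theorems A--C are deduced in section \ref{main}.

\section{\bf Covering Theorem}\label{cover}

Unless stated otherwise, metrics are rescaled so that $r=1$. Write $S^x$, $B^x$ and $D^x$ for the unit sphere, open unit ball and closed unit ball about $x$. Points at distance $1$ are called \textit{adjacent}, or \textit{neighbors}. A set is \textit{independent} if no two of its points are adjacent.

We use the following facts from \cite[Lemma 2.1 and Sphere Intersections Theorem]{MS}. The inequality $\inj(X)\geq2\conv(X)$ holds. If $\conv(X)>1$, then $x$ and $y$ have a common neighbor if and only if $d(x,y)\leq2$, and have exactly one if and only if $d(x,y)=2$.

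Through Lemma \ref{continuous}, $X$ and $Y$ are surfaces with convexity radii greater than $1$, and $f:X\to Y$ is a function with $1\in P_f$. The first three lemmas apply to both surfaces.

\begin{lem}\label{two}
If $0<d(x,y)<2$, then $S^x$ and $S^y$ meet transversally in exactly two points, and $S^x\cap D^y$ is an arc. In particular, distinct points have at most two common neighbors.
\end{lem}

\begin{proof}
At a point of tangency the unit segments to $x$ and $y$ would be equal or opposite, giving $d(x,y)\in\{0,2\}$. Each component of $S^x\cap B^y$ contains a local minimum $z$ of $d(y,\cdot)|_{S^x}$. By Gauss' lemma, $y$ lies on the minimizing geodesic of length $2$ that starts at $x$ and passes through $z$. This determines $z$, so there is only one component. The circles do meet, so this component is an arc with two ends.
\end{proof}

By transversality, the two common neighbors depend smoothly on $x$ and $y$.

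\begin{lem}\label{acute}
If $a\in S^x$ and $z\in S^x\cap D^a$, then the angle at $x$ between the segments to $a$ and to $z$ is less than $\pi/2$.
\end{lem}

\begin{proof}
Extend the segment from $x$ through $a$ to a point $a'$ with $1<d(x,a')<\conv(X)$. The closed ball about $a'$ with $x$ on its boundary is convex. Since $z\neq x$, the triangle inequality for $a',a,z$ places $z$ in the interior of this ball. The segments from $x$ to all points near $z$ therefore stay in the ball, and make an angle at most $\pi/2$ with its inner normal at $x$. Their directions fill a neighborhood of the direction of $z$, so the inequality is strict for $z$.
\end{proof}

Orient $S^x$, and for $a\in S^x$ write $S^x\cap D^a=[a^-,a^+]$. The map $a\mapsto a^+$ is a diffeomorphism of $S^x$ with inverse $a\mapsto a^-$. It advances every point through an angle in $(0,\pi/2)$, and hence preserves orientation. Let $a^*$ be the common neighbor of $a$ and $a^+$ other than $x$. The points $x,a,a^+,a^*$ form the rhombus used by Beckman and Quarles.

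\begin{lem}\label{graph}
\begin{enumerate}
\item No four points are pairwise adjacent.
\item If $a\in S^x$, then two closed independent sets cannot cover $S^x\cap D^a$.
\item Let $x_i\to x$ and $y_i\to y$, with $x$ and $y$ adjacent. For large $i$ there are pairwise adjacent points $a_i,b_i,z_i$ with $a_i,b_i\in S^{x_i}$ and $z_i\in S^{y_i}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Three pairwise adjacent points of $S^x$ would be cyclically permuted by $a\mapsto a^+$. But three steps advance through less than $3\pi/2$.

(2) Suppose they do. The arc $[a^-,a]$ is connected and has adjacent ends, so it contains a point $b$ of both sets. Then $b^+\in[a,a^+]$ lies in neither.

(3) The function $\delta(y,a)=d(y,a^*)$ on $S^x\times S^x$ equals $1$ on the diagonal. There $\partial_y\delta\neq0$, because $S^{a^*}$ is transverse to $S^x$. Hence $\partial_a\delta\neq0$ there as well, and $a\mapsto d(y,a^*)-1$ changes sign at $a=y$. The corresponding function for $x_i$ and $y_i$ thus has a zero $a_i\in S^{x_i}$. Take $b_i=a_i^+$ and $z_i=a_i^*$.
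\end{proof}

Points at distance at most $2$ have a common neighbor, so their images are at distance at most $2$. Thus $f$ is locally bounded. Let $\Gamma\subset X\times Y$ be the closure of the graph of $f$, and consider the closed sets
$$A_p=\{x\in X\mid (x,p)\in\Gamma\},\qquad p\in Y.$$

\begin{lem}\label{cluster}
\begin{enumerate}
\item Each $A_p$ is independent.
\item If $x\in A_p$, $y\in A_q$, $0<d(x,y)<2$ and $z\in S^x\cap S^y$, then $z\in A_s$ for some $s\in S^p\cap S^q$.
\end{enumerate}
\end{lem}

\begin{proof}
Given $x\in A_p$ and $y\in A_q$, choose $x_i\to x$ and $y_i\to y$ with $f(x_i)\to p$ and $f(y_i)\to q$.

Suppose $p=q$ and $x,y$ are adjacent, and take the points of Lemma \ref{graph}-(3). Subsequential limits of $f(a_i),f(b_i),f(z_i)$, together with $p$, are four pairwise adjacent points of $Y$. This contradiction proves (1).

For (2), choose $z_i\in S^{x_i}\cap S^{y_i}$ converging to $z$, and let $s$ be a subsequential limit of $f(z_i)$.
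\end{proof}

\begin{lem}\label{noarc}
No set $A_p$ contains a smooth regular arc.
\end{lem}

\begin{proof}
Let $x$ be an inner point of such an arc $c\subset A_p$. We claim that $x$ is an interior point of $A_p$. Choose $a\in S^x$ in a direction tangent to $c$. By Lemma \ref{acute}, for each $z\in S^x\cap D^a$ the circle $S^z$ crosses $c$ transversally at $x$. By compactness, if $y$ is near $x$ and $b\in S^y$ is near $a$, then $S^z$ meets $c$ near $x$ for every $z\in S^y\cap D^b$.

Suppose such a point $y$ is not in $A_p$. Then $y\notin c$ and $q=f(y)\neq p$. By Lemma \ref{cluster}-(2), the sets $A_s$ with $s\in S^p\cap S^q$ cover $S^y\cap D^b$. There are at most two of them, contrary to Lemma \ref{graph}-(2). This proves the claim.

Now take the largest closed ball about $x$ contained in $A_p$. Its radius is positive by the claim and less than $1$ by independence. Its boundary is a smooth curve, so by the claim it lies in the interior of $A_p$. This contradicts maximality.
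\end{proof}

\begin{lem}\label{injective}
If $0<d(x_1,x_2)\leq2$, then $f(x_1)\neq f(x_2)$.
\end{lem}

\begin{proof}
Suppose $f(x_1)=f(x_2)=p$. Choose $w\in S^{x_1}\cap S^{x_2}$, and form $x_2^+$ and $x_2^*$ with respect to the circle $S^w$. The pair $(w,x_2^*)\in S^{x_1}\times S^{x_2}$ has the adjacent points $x_2$ and $x_2^+$ as its common neighbors. For $(a_1,a_2)\in S^{x_1}\times S^{x_2}$ near this pair, the common neighbors $y$ and $y'$ of $a_1$ and $a_2$ are smooth functions of $(a_1,a_2)$. By Lemma \ref{cluster}-(1) and local boundedness, $f(y)\neq f(y')$ throughout a small enough neighborhood.

The function $y$ is not constant on any open set. Otherwise $S^y$ would share an arc with each of $S^{x_1}$ and $S^{x_2}$, forcing $x_1=y=x_2$. By Lemma \ref{noarc}, the closed set where $y\in A_p$ has empty interior. The same holds for $y'$.

Hence there is a product of arcs $I_1\times I_2$ on which $p$, $f(y)$ and $f(y')$ are distinct. All three are adjacent to both $f(a_1)$ and $f(a_2)$, so $f(a_1)=f(a_2)$ by Lemma \ref{two}. Thus $f$ is constant on $I_1$, contrary to Lemma \ref{noarc}.
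\end{proof}

The category argument that opens the next proof goes back to Blumberg \cite{Bl}.

\begin{lem}\label{continuous}
The function $f$ is continuous.
\end{lem}

\begin{proof}
Let $O$ range over a countable base of $Y$, and let $M$ be the union of the boundaries of the closed sets $\overline{f^{-1}(O)}$. Then $M$ is meager. Suppose $f$ is discontinuous at some $x\notin M$. Then $x\in A_p$ for some $p\neq q=f(x)$.

Let $z\in S^x$. Whenever $q\in O$, the set $\overline{f^{-1}(O)}$ is a neighborhood of $x$, and so contains a point $y\in S^z$ with $0<d(x,y)<2$. We have $y\in A_{q'}$ for some $q'\in\overline O$, and therefore $z\in A_{s'}$ for some $s'\in S^p\cap S^{q'}$. Shrinking $O$ and using that $\Gamma$ is closed, we find $z\in A_s$ with $s\in S^p\cap S^q$. So two closed independent sets cover $S^x$, which is impossible. The set of discontinuities of $f$ is therefore meager.

Next let $x$ be arbitrary, with $x_i\to x$ and $f(x_i)\to p$. Each $y\in S^x$ is a limit of points $y_i\in S^{x_i}$. If $f$ is continuous at $y$, then $f(y)$ is adjacent to $p$ as well as to $f(x)$. If there are three such points $y$, their images are distinct by Lemma \ref{injective}, and so $p=f(x)$. Consequently, all but at most two neighbors of a point of discontinuity are points of discontinuity.

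Suppose $x$ is a point of discontinuity, and consider the torus $\{(a,z)\mid a\in S^x,\ z\in S^a\}$. The map $(a,z)\mapsto z$ is a local diffeomorphism on the dense open set where $0<d(x,z)<2$. So the pairs for which $f$ is discontinuous at $z$ form a meager subset of the torus. Yet, for all but two values of $a$, this subset contains all but two points of $\{a\}\times S^a$. This contradicts the Kuratowski--Ulam theorem.
\end{proof}

The last lemma holds in every dimension. It is a case of the principle that topological equivalences of webs are smooth \cite{DJ}.

\begin{lem}\label{smooth}
Let $X$ and $Y$ be $n$-manifolds with injectivity radii greater than $2$. Suppose $f:X\to Y$ maps each $D^x$ homeomorphically onto $D^{f(x)}$. Then $f$ is a smooth covering map. The pullback of the metric of $Y$ is complete, has injectivity radius greater than $2$, and has $D^x$ as its closed unit ball about $x$.
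\end{lem}

\begin{proof}
Note that $f$ maps each $S^x$ homeomorphically onto $S^{f(x)}$. Fix $x$. Choose $y_0,\dots,y_n\in S^x$ so that any $n$ of their directions from $x$ are linearly independent, and so that the same holds for the images. This is possible because both conditions are open and dense. In the same way, choose $n-1$ points of $S^{y_i}$ whose directions from $y_i$, together with the direction of $x$, are independent, both in $X$ and after applying $f$. Near $y_i$, the unit spheres about these $n-1$ points meet in a smooth arc $c_i$ transverse to $S^x$. Let $\tilde c_i$ be the corresponding arc through $f(y_i)$. In smooth parameters, $f:c_i\to\tilde c_i$ is a continuous strictly monotone function $f_i$.

For $z$ near $x$, let $t_i(z)$ be the parameter of the point $S^z\cap c_i$. At $x$ the differential of $t_i$ is a nonzero multiple of that of $d(y_i,\cdot)$, so any $n$ of the functions $t_i$ are coordinates. Define $\tilde t_i$ likewise near $f(x)$, so that $\tilde t_i\circ f=f_i\circ t_i$. Write $t_0=H(t_1,\dots,t_n)$ and $\tilde t_0=\tilde H(\tilde t_1,\dots,\tilde t_n)$. All first partial derivatives of $H$ and $\tilde H$ are nonzero, and
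\begin{equation}\label{web}
f_0(H(t_1,\dots,t_n))=\tilde H(f_1(t_1),\dots,f_n(t_n)).
\end{equation}

Freeze $t_3,\dots,t_n$ at their values at $x$. By Lebesgue's theorem, $f_0$ is differentiable at some $\tau$ close to $t_0(x)$. For each $t_1$ near $t_1(x)$, choose $t_2$ with $H=\tau$. At this point the left side of (\ref{web}) is differentiable in $t_1$. Hence so is $f_1$, and
$$f_1'(t_1)=f_0'(\tau)\,\partial_1H/\partial_1\tilde H.$$
Here $\partial_1H$ is a smooth function of $(\tau,t_1)$ and $\partial_1\tilde H$ is a smooth function of $(f_0(\tau),f_1(t_1))$. Thus $f_1$ solves a smooth ordinary differential equation, and is smooth. As $f_1$ is not constant, $f_0'(\tau)\neq0$ and so $f_1'\neq0$. The same applies to each $f_i$. Therefore $f$ is a local diffeomorphism.

For the pullback metric, $f:D^x\to D^{f(x)}$ is an isometry of Riemannian manifolds with boundary. So $D^x$ is the closed unit ball about $x$, and every unit speed geodesic extends for time $1$. The pullback metric is thus complete, and $f$ is a Riemannian covering for it. Passing to a cover does not decrease the injectivity radius.
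\end{proof}

\proofof{Covering Theorem}
By Lemmas \ref{injective} and \ref{continuous}, $f$ embeds $D^x$. It maps the circle $S^x$ injectively into the circle $S^{f(x)}$, and hence onto it. The connected set $f(B^x)$ then misses $S^{f(x)}$ and contains $f(x)$, so it lies in $B^{f(x)}$. Since a disc does not retract onto its boundary, $f(D^x)=D^{f(x)}$. Apply Lemma \ref{smooth}. \qed

\section{\bf Preserved Spheres}\label{spheres}

Let $g$ be a metric on $X$ and $G:T^*X\to\R$ its dual quadratic form. The geodesic flow $\phi_t$ is the Hamiltonian flow of $\sqrt G$ on $T^*X\setminus0$. Let $R$ be its generator, and put $\Phi=\phi_1$. On the unit cotangent bundle $N=\{G=1\}$, the canonical one-form $\alpha$ is a contact form with Reeb field $R$. Norms in $L^2(N)$ are taken with respect to the contact volume. When $X$ is an oriented surface, $V$ denotes the vector field on $N$ that rotates the fibers at unit speed.

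Call two complete metrics $g$ and $h$ on $X$ \textit{equivalent} if both have injectivity radius greater than $2$ and they have the same closed unit ball about each point. They then have the same unit spheres, and their lifts to any cover are equivalent. In the next two lemmas $h$ is equivalent to $g$. Let $Q$ be the dual form of $h$, let $\psi_t$ be its geodesic flow, and put $k=Q|_N$.

\begin{lem}\label{timeone}
The maps $\phi_1$ and $\psi_1$ are equal. In particular, $k$ is $\Phi$-invariant.
\end{lem}

\begin{proof}
Each nonzero covector at $x$ has the form $-s\,\partial_xd_g(x,y)$ with $s>0$ and $y\in S^x$. The map $\phi_1$ sends it to $s\,\partial_yd_g(x,y)$. The same description holds for $h$. Now $d_g-1$ and $d_h-1$ are defining functions of the same hypersurface in $X\times X$, and they have the same sign. Their differentials along it are therefore positively proportional.
\end{proof}

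\begin{lem}\label{commute}
If $Rk\equiv0$, then every critical value of $k$ equals $1$. If moreover $k$ attains its extrema, then $g=h$.
\end{lem}

\begin{proof}
Let $\xi\in T_x^*X$ be a critical point of $k$ with value $\lambda^2$, $\lambda>0$. The function $Q/G$ is critical along the whole orbit of $\xi$. Along this orbit the Hamiltonian field of $\sqrt Q$ is thus $\lambda R$, and $\psi_t\xi=\phi_{\lambda t}\xi$. For each of the two flows, the base point first reaches $S^x$ at time $1$. Hence $\lambda=1$.
\end{proof}

The remaining lemmas concern a single metric.

\begin{lem}\label{flat}
Suppose $\inj(X)>2$. A $\Phi$-invariant polynomial function $u$ that vanishes to infinite order at one point of $N$ is identically zero.
\end{lem}

\begin{proof}
Trivialize $N$ locally by an orthonormal coframe. All derivatives of $u$ in the base variables are polynomials on the fiber. So if $u$ vanishes to infinite order at a point, it does so along the whole fiber. The set of such fibers is $\Phi$-invariant, so with the fiber over $x$ it contains the fibers over all neighbors of $x$.

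If $d(x,y)\leq1$, then $d(y,\cdot)$ takes the values $1\pm d(x,y)$ on the connected set $S^x$, so $x$ and $y$ have a common neighbor. Hence any two points are joined by a chain of neighbors, and $u\equiv0$.
\end{proof}

In the next lemma $r$ is not normalized.

\begin{lem}\label{finite}
Let $X$ be closed. Let $F$ be the set of $r\in(0,\conv(X))$ for which some fiberwise quadratic form on $N$ is invariant under $\phi_r$ but not under the flow. Then $F$ is finite. For $r\in F$, some nonzero integer multiple of $2\pi/r$ is an eigenfrequency.
\end{lem}

\begin{proof}
For $r\in F$, apply $R$ to such a form and normalize, to obtain a $\phi_r$-invariant function $u_r$ with $\|u_r\|=1$. It has mean zero along each orbit segment of length $r$. Its Fourier series in $t$ therefore expresses it as a sum of eigenfunctions with frequencies in $(2\pi/r)\Z\setminus\{0\}$.

Since $u_r$ is cubic on the fibers, its vertical derivative is bounded in $L^2$, uniformly in $r$. Some integer multiple $t$ of $r$ lies in $[\frac12\conv(X),\conv(X)]$. By invariance, the derivative of $u_r$ along the pullback of the vertical bundle by $\phi_t$ is uniformly bounded in $L^2$ as well. There are no conjugate points at these times, so the two bundles span $\ker\alpha$, uniformly in $t$. H\"ormander's subelliptic estimate \cite{Ho} now bounds $u_r$ in a Sobolev space of positive order. Hence the functions $u_r$ lie in a compact subset of $L^2(N)$.

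Suppose there are distinct $r_i\in F$ with $u_{r_i}\to u$, so that $\|u\|=1$. As the $r_i$ are bounded, a given number belongs to $(2\pi/r_i)\Z\setminus\{0\}$ for only finitely many $i$. So $u$ is orthogonal to every eigenfunction, and hence to every $u_{r_i}$. This is a contradiction.
\end{proof}

\section{\bf Periodicity Theorem}\label{period}

In this section, $X$ is a closed oriented surface with $\inj(X)>2$, and $u$ is a real $\Phi$-invariant polynomial function with $v=Ru\not\equiv0$. The word \textit{invariant}, used alone, refers to the whole flow.

\begin{lem}\label{rho}
There is a smooth invariant function $\rho\geq0$ on $N$ such that all zeros of $\rho$ have finite order and $\{\rho>0\}$ carries an invariant Riemannian metric.
\end{lem}

\begin{proof}
Define $\Delta$ by $\alpha\wedge du\wedge dv=\Delta\,\alpha\wedge d\alpha$. It is $\Phi$-invariant. Up to sign it equals $(Vu)([V,R]v)-(Vv)([V,R]u)$, so it is polynomial. By Stokes' theorem,
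$$\int_N\alpha\wedge du\wedge dv=\int_Nu\,d\alpha\wedge dv=\int_Nu\,(Rv)\,\alpha\wedge d\alpha=-\int_Nv^2\,\alpha\wedge d\alpha\neq0.$$
By Lemma \ref{flat}, the zeros of $\Delta$ have finite order. Put
$$\rho=\int_0^1\Delta^2\circ\phi_t\,dt,\qquad \mathfrak m=\int_0^1\phi_t^*(\alpha^2+du^2+dv^2)\,dt.$$
Both are invariant, and $\mathfrak m$ is positive definite where $\rho>0$. At a given point, let $j$ be the least order of vanishing of the functions $\Delta\circ\phi_t$. The Taylor term of $\rho$ of degree $2j$ is the integral of the squares of their terms of degree $j$, and so is not zero.
\end{proof}

Let $T^2=\R^2/\Z^2$. A \textit{linear chart} is an invariant open set, diffeomorphic to $T^2\times(-1,1)$, on which $\phi_t(\theta,s)=(\theta+t\omega,s)$ for a constant $\omega\in\R^2$. A point of $N$ is \textit{irrational} if it lies in a linear chart for which $\R\omega$ is dense in $T^2$. In every other linear chart, all orbits are closed.

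\begin{lem}\label{components}
Let $U$ be a component of $\{\rho>0\}$. Then either
\begin{enumerate}
\item $\phi_L$ is the identity on $U$ for some $L>0$, or
\item $U$ contains irrational points, and all its other points lie on closed orbits.
\end{enumerate}
\end{lem}

\begin{proof}
The isometry group of $(U,\mathfrak m)$ is a Lie group acting properly \cite{KN}. The level sets of $\rho|_U$ are compact, so the closure of the flow in this group is a torus $\mathbb T$. It preserves $\alpha$, so $d\alpha$ vanishes on its orbits, which therefore have dimension at most two. The action is effective, so $\dim\mathbb T\leq2$. Dimension one gives (1).

Suppose $\dim\mathbb T=2$. Its one-dimensional orbits are closed orbits of the flow. The stabilizer of a point on a two-dimensional orbit fixes that orbit pointwise and preserves the metric and orientation, so it is trivial. The slice theorem shows that such a point is irrational. This gives (2).
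\end{proof}

We use Schwartz's theorem \cite{Sc}: a minimal set of a smooth flow on a closed connected surface is a point, a closed orbit, or the whole surface, and in the last case the surface is a torus.

\begin{lem}\label{minimal}
A minimal set $K\subset\{\rho=0\}$ of the flow is a closed orbit or lies in a linear chart.
\end{lem}

\begin{proof}
Assume $K$ is not a closed orbit. The order of vanishing of $\rho$ is invariant and upper semicontinuous, so it has a constant value $m$ on $K$. Let $\Sigma$ be a small open disc transverse to the flow and centered at a point of $K$. Some partial derivative of $\rho|_\Sigma$ of order $m-1$ has nonzero differential at the center. This derivative vanishes on $K\cap\Sigma$. After shrinking $\Sigma$, the set $K\cap\Sigma$ thus lies in a smooth arc $c$ onto which $\Sigma$ smoothly retracts.

Suppose $K\cap\Sigma$ contains no subarc of $c$. It has no isolated points, so it has a relatively open subset $K_0$ that is a Cantor set. The first return map of $K_0$ is a minimal homeomorphism, and is locally the restriction of a smooth holonomy map of $\Sigma$. Since $K_0$ is perfect, these holonomy maps take tangent lines of $c$ to tangent lines of $c$ at the points of $K_0$. Composing them with the retraction extends the return map to a smooth embedding, into $c$, of a neighborhood of $K_0$ in $c$. Suspend this embedding, cut off the resulting vector field away from the suspension of $K_0$, and extend it by zero to a closed surface. The suspension of $K_0$ is a minimal set excluded by Schwartz's theorem.

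So $K$ is a smooth surface near one of its points, and by minimality near all of them. It is therefore a torus, and is two-sided because $N$ is orientable. As $\rho$ vanishes to order exactly $m$ along $K$, we may write $\rho=s^m$ near $K$, where $s$ is a smooth invariant defining function of $K$. Extend $s$ homogeneously with degree zero, and apply the Liouville--Arnold theorem \cite[\S49--50]{Ar} to $G$ and $s$. It gives coordinates near $K$ in which $\phi_t(\theta,s)=(\theta+t\omega(s),s)$. For $s\neq0$, the invariant metric $\mathfrak m$ bounds $d\phi_t$ uniformly in $t$, so $\omega'(s)=0$. Thus $\omega$ is constant.
\end{proof}

\begin{lem}\label{noirrational}
There are no irrational points.
\end{lem}

\begin{proof}
Suppose $W$ is a component of the open set of irrational points. The vectors $\omega$ of overlapping charts agree up to $GL_2(\Z)$, so we may use one $\omega$ throughout $W$. Since $\R\omega$ is dense, the translations in the charts fit together to a free $T^2$-action on $W$ preserving $\alpha$. On each orbit $T$ of this action, $\alpha=I\cdot d\theta$ for a vector $I$ on the line $I\cdot\omega=1$. In a chart,
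$$\alpha\wedge d\alpha=\pm\det(I,dI/ds)\,d\theta_1\wedge d\theta_2\wedge ds.$$
Hence $I$ identifies $W/T^2$ with an open interval in this line. The interval is bounded because $N$ has finite volume.

Let $\nu=\omega_1d\theta_2-\omega_2d\theta_1$. The closed forms $\alpha$ and $\nu$ on the tori $T$ have uniformly bounded coefficients, and $\alpha\wedge\nu=d\theta_1\wedge d\theta_2$. Bounds on both periods of a loop therefore confine its homology class to a finite set independent of $T$. Moreover $\nu$ vanishes on no nonzero integral class. So for each $C$ there is $\kappa>0$ such that every noncontractible loop $\gamma$ in any of the tori satisfies
\begin{equation}\label{gap}
\Big|\int_\gamma\alpha\Big|\leq C\quad\Longrightarrow\quad\Big|\int_\gamma\nu\Big|\geq\kappa.
\end{equation}

Let $E\subset N$ be the set of limit points of $W$ at one of its two ends. It is nonempty, compact and invariant, and contains no irrational point. By Lemmas \ref{components} and \ref{minimal}, a minimal set $K\subset E$ is a closed orbit. Choose tori $T_i$ leaving $W$ through this end, and points $p_i\in T_i$ converging to a point $o\in K$.

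\vskip 3pt\noindent\textit{Step 1: the tori $T_i$ converge to $K$.} If $\rho(o)>0$, this holds because the flow preserves $\mathfrak m$. So let $\rho$ vanish to order $m\geq1$ at $o$. Take a small square $\Sigma$ transverse to the flow and centered at $o$, with coordinates in which $\partial_1^m\rho$ and $\partial_2^m\rho$ have no zeros. We may assume $p_i\in\Sigma$. Let $\Pi$ be the return map along $K$, defined near $o$.

The function $\rho$ is constant on $T_i$. By Rolle's theorem, the curve $T_i\cap\Sigma$ meets each horizontal or vertical segment at most $m$ times. Its part in a concentric square of side $\eta$ therefore has length at most $2m\eta$, and has at most $4m$ points on the boundary of that square. The form $\nu$ does not vanish on this curve and is preserved by $\Pi$. The flow embeds $\Sigma\times[0,\tau]$ for some $\tau>0$, and $T^2$ has area one, so
\begin{equation}\label{mass}
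\int_{T_i\cap\Sigma}|\nu|\leq1/\tau.
\end{equation}
Let $L$ be the period of $K$. Take $\kappa$ from (\ref{gap}) for $C=4mL+1$, and fix an integer $J>1/(\kappa\tau)$.

We first find closed components $\gamma_i$ of $T_i\cap\Sigma$ that shrink to $o$. The $4m+1$ distinct points $p_i,\Pi p_i,\dots,\Pi^{4m}p_i$ lie in concentric squares $\Sigma_i$ shrinking to $o$. If $T_i\cap\Sigma_i$ contains a circle, take it as $\gamma_i$. Otherwise two of these points, say $q$ and $\Pi^jq$ with $1\leq j\leq4m$, are joined by an arc $\delta\subset T_i\cap\Sigma_i$. The orbit segment from $q$ to $\Pi^jq$, closed up by $\delta$, has $\alpha$-period $jL+o(1)$. It is therefore noncontractible in $T_i$, and (\ref{gap}) gives $\int_\delta|\nu|\geq\kappa$. The arcs $\delta,\Pi^j\delta,\dots,\Pi^{jJ}\delta$ follow one another in the same direction along $T_i\cap\Sigma$. By (\ref{mass}) they overlap, so they cover a closed component $\gamma_i$. These arcs shrink to $o$, as required.

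The loop $\gamma_i$ is noncontractible because $\nu$ does not vanish on it, and its length tends to zero. Thus $\int_{\gamma_i}|\nu|\geq\kappa$ for large $i$. By (\ref{mass}), two of the components $\gamma_i,\Pi\gamma_i,\dots,\Pi^J\gamma_i$ coincide. Hence $\gamma_i$ sweeps out a closed invariant set in bounded time. That set is all of $T_i$, and so $T_i\to K$.

\vskip 3pt\noindent\textit{Step 2: $E=K$.} Fix a point of $W$, and take an arbitrarily thin open solid torus about $K$ that misses this point. For large $i$, the surface $T_i$ lies in the solid torus and so bounds a compact region in it. The two components of $W\setminus T_i$ lie on opposite sides of $T_i$. The one containing the fixed point lies outside the region. The other therefore lies inside, and so does $E$. Hence $E=K$.

\vskip 3pt\noindent\textit{Step 3: reversibility.} The boundary of $W$ thus consists of at most two closed orbits. These do not separate $N$, so $W$ is their complement, and is the set of all nonperiodic points. The involution $\sigma(\xi)=-\xi$ reverses the flow. It preserves $W$ and induces an involution of the interval $W/T^2$, which has a fixed point. On the corresponding torus, $\sigma(\theta+t\omega)=\sigma(\theta)-t\omega$, and so $\sigma(\theta)=\sigma(0)-\theta$ by density. This map has fixed points, whereas $\sigma$ has none.
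\end{proof}

\proofof{Periodicity Theorem}
Every component of $\{\rho>0\}$ satisfies Lemma \ref{components}-(1). So there is $L>0$ for which the interior $\Omega$ of the fixed set of $\phi_L$ is nonempty. An isometry of a connected manifold that is the identity on an open set is the identity. Hence $\partial\Omega\subset\{\rho=0\}$.

Suppose $\partial\Omega\neq\emptyset$, and choose $p\in\partial\Omega$ where the order of vanishing $m$ of $\rho$ is least. A suitable derivative of $\rho$ of order $m-1$ shows that, near $p$, the set $\partial\Omega$ lies in a smooth surface $S$. This surface cuts a small ball about $p$ into two halves, each contained in $\Omega$ or disjoint from it. Exactly one is contained in $\Omega$, since $p\in\overline\Omega\setminus\Omega$. So $S\subset\partial\Omega$ near $p$, and $\rho$ is a nonvanishing multiple of the $m$th power of a defining function of $S$.

After shrinking the ball, the other half therefore lies in one component of $\{\rho>0\}$, where some $\phi_{L'}$ is the identity. Both $\phi_L$ and $\phi_{L'}$ fix $p$, so $L/L'$ is rational. The germ of $\phi_L$ at $p$ thus has finite order. Its derivative at $p$ is the identity, so the germ is the identity, contradicting $p\notin\Omega$.

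Hence $\phi_L$ is the identity on $N$. The geodesic loops of length $L$ at a point are all homotopic. In the universal cover, all geodesics from a point therefore meet at time $L$, so the cover is compact and $X=S^2$. By a theorem of Gromoll and Grove \cite{GG}, a metric on $S^2$ all of whose geodesics are closed is Zoll. \qed

\section{\bf Zoll Theorem}\label{zoll}

In this section, $X$ is an oriented sphere and $g$ is a Zoll metric with $\inj(X)>2$. Its geodesics have length $\ell\geq2\inj(X)>4$.

Let $\mathcal C\subset T^*X\otimes\C$ be the bundle of cones $\{\xi+i\eta\neq0\mid\xi\wedge\eta\geq0\}$. Its quotient $\mathcal C/\C^*$ is a bundle of closed discs with boundary $\mathbb PT^*X$. The equation $G=0$ picks out one interior point of each disc, its \textit{center}.

Let $\mathcal H_d$ be the space of smooth complex functions on $T^*X\setminus0$ that extend continuously to $\mathcal C$, holomorphically on the interior of each fiber, and homogeneously of degree $d$ under $\C^*$. This space does not depend on a metric. In oriented linear coordinates on a fiber, its elements have the form
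$$(\xi_1-i\xi_2)^d\,U\Big(\frac{\xi_1+i\xi_2}{\xi_1-i\xi_2}\Big),$$
with $U$ holomorphic in the unit disc and smooth up to the boundary. On the circle $(\cos\theta,\sin\theta)$ they thus involve only the frequencies $-d,-d+2,-d+4,\dots$. Derivatives in $x$ preserve this form, and derivatives in $\xi$ lower $d$ by one. Hence $\mathcal H_1$ is a Lie algebra under the Poisson bracket
$$\{u,v\}=\partial_\xi u\cdot\partial_xv-\partial_xu\cdot\partial_\xi v.$$
Let $\mathcal B_d\subset\mathcal H_d$ be the subspace of $\Phi$-invariant functions. Then $\mathcal B_0$ is an algebra and $\mathcal B_1$ is a Lie algebra.

\begin{lem}\label{dimension}
The spaces $\mathcal B_0$ and $\mathcal B_1$ are finite-dimensional.
\end{lem}

\begin{proof}
Let $V_t=\phi_t^*V$. At each point of $N$, the vector $V_t\in\ker\alpha$ represents a normal Jacobi field vanishing at time $t$, and it turns monotonically as $t$ increases. It turns through less than $\pi$ in unit time, because there are no conjugate points that close. It turns through at least $2\pi$ in time $\ell$, because $V_\ell=V_0$. So $0$ is interior to the convex hull of $V_0,V_1,\dots,V_{\lceil\ell\rceil}$. A partition of unity gives smooth functions $a_j>0$ with $\sum a_jV_j=0$. Define $b>0$ by $b^2=\sum a_j\circ\Phi^{-j}$.

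Let $u$ belong to $\mathcal B_0$ or $\mathcal B_1$, and restrict it to $N$. Since $\Phi$ preserves $u$ and the volume,
$$0=\sum_j\int_Na_j(V_ju)\bar u=\int_Nb^2(Vu)\bar u.$$
Write $w=bu=\sum w_j$ with $Vw_j=ijw_j$. The imaginary part of this identity says $\sum_jj\|w_j\|^2=0$. The function $u$ has no frequencies below $-1$, and the Fourier coefficients of $b$ decay rapidly and uniformly. Hence $\|w_j\|\leq C|j|^{-2}\|u\|$ for $j<0$, where $C$ denotes constants independent of $u$. It follows that $\sum_j|j|\,\|w_j\|^2\leq C\|u\|^2$. Writing $\chi_s$ for the flow of $V$, we obtain
\begin{equation}\label{half}
\|u\circ\chi_s-u\|\leq C|s|^{1/2}\|u\|,\qquad|s|\leq1.
\end{equation}
By invariance, (\ref{half}) also holds for the flow $\Phi^{-1}\chi_s\Phi$ of $V_1$. Both flows preserve the volume.

The fields $V_0$ and $V_1$ span the contact plane, so $V_0$, $V_1$ and $\chi_s^*V_1$ form a frame for each small $s\neq0$. Fix such an $s$. Let $\mathcal K$ be the operator that averages a function over the compositions of the three flows, against a smooth probability density supported at small times. It has a smooth kernel, so it is compact on $L^2(N)$. If $s$ and then the support are chosen small enough, (\ref{half}) gives $\|\mathcal Ku-u\|\leq\frac12\|u\|$ for all our functions $u$. A compact operator can be bounded below only on a finite-dimensional space.
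\end{proof}

For $z,z'\in\C^3$, the products $z\cdot z'$ and $z\times z'$ are the complex bilinear ones. We use the following result of \cite{LM1}, summarized in the introduction to \cite{LM2}. Vectors and covectors are identified by $g$.

\named{LeBrun--Mason Theorem}{For a Zoll metric on $S^2$ there is a continuous map $\Psi:\mathcal C/\C^*\to\mathbb{CP}^2$, holomorphic on each open disc, with two properties. On the boundary $\mathbb PT^*X$, it is the projection to the space of unoriented geodesics followed by a smooth totally real embedding. Each disc meets the conic $z\cdot z=0$ at its center only, and does so transversally.}

\begin{lem}\label{zeta}
There are flow-invariant functions $\zeta_1,\zeta_2,\zeta_3\in\mathcal B_1$ such that
$$\zeta_1^2+\zeta_2^2+\zeta_3^2=G,\qquad\{\zeta_1,\zeta_2\}=c\zeta_3,\quad\{\zeta_2,\zeta_3\}=c\zeta_1,\quad\{\zeta_3,\zeta_1\}=c\zeta_2,$$
where $c=\pm2\pi/\ell$.
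\end{lem}

\begin{proof}
Locally represent $\Psi$ by a $\C^3$-valued function $z$, holomorphic on the discs. On each disc, $G$ and $z\cdot z$ have the same simple zero. So $\zeta=\pm z\sqrt{G/(z\cdot z)}$ is a nowhere zero, two-valued function on $\mathcal C$, independent of the choice of $z$. The group $\pi_1(\mathcal C)$ is generated by a loop $e^{is}\xi$, along which $e^{is}\zeta(\xi)$ is a closed branch. Hence $\zeta$ has a single-valued branch. Its components lie in $\mathcal H_1$, are constant along geodesics, and satisfy $\zeta\cdot\zeta=G$.

Since $\{G,\zeta_j\}=0$, the skew matrix $(\{\zeta_i,\zeta_j\})$ annihilates the nonzero vector $\zeta$ at every point of $\mathcal C$. The bracket relations therefore hold for some function $c\in\mathcal B_0$. By Lemma \ref{dimension}, $c$ satisfies a polynomial equation, so it is constant.

Let $\mathcal G\cong S^2$ be the space of oriented geodesics. Since $\zeta(-\xi)=-\zeta(\xi)$, the map $\zeta$ induces a totally real embedding of $\mathcal G$ in the affine quadric $\{z\cdot z=1\}$. An embedded totally real sphere in a complex surface has self-intersection $-2$. The real unit sphere is such a sphere, and it generates the second homology of the quadric. So $\zeta(\mathcal G)$ is homologous to it up to sign. The holomorphic form $dz_1\wedge dz_2/z_3$ on the quadric restricts to the area form of the real sphere. Its pullback to the symplectic quotient $\mathcal G$ is $\pm c\,d\alpha$, by the bracket relations. Finally, the circle bundle $N\cong\mathbb{RP}^3\to\mathcal G$ has Euler number $\pm2$, so $\int_{\mathcal G}d\alpha=\pm2\ell$. Therefore $4\pi=\pm2\ell c$.
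\end{proof}

On the round sphere, the functions $\zeta_j$ are the components of angular momentum. In general they are complex. The next lemma is where the inequality $\ell>4$ is used.

\begin{lem}\label{weights}
Every element of $\mathcal B_1$ is invariant under the geodesic flow.
\end{lem}

\begin{proof}
The $\zeta_j$ span a subalgebra $\mathfrak s\cong\mathfrak{sl}_2(\C)$ of $\mathcal B_1$. The complex vector fields $Z_j=\{\zeta_j,\cdot\}$ are tangent to $N$, commute with $R$, and satisfy
$$\alpha(Z_j)=\zeta_j,\qquad R=\sum\zeta_jZ_j.$$
Since $c\zeta\neq0$, they span the complexified tangent space of $N$ modulo $R$. So they form a frame of $TN\otimes\C$.

Let $\tilde N$ be the universal cover of $N$, and lift all vector fields and flows to it. For a finite-dimensional representation $\pi$ of $\mathfrak s$ on a space $E$, call $\epsilon:\tilde N\to E$ \textit{parallel} if $Z_j\epsilon+\pi(\zeta_j)\epsilon=0$ for $j=1,2,3$. These three operators have the same commutation relations as the $Z_j$, so they define a flat connection. A parallel function is therefore determined by its value at one point, and this value is arbitrary.

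Let $\mathcal E$ be the two-dimensional space of parallel functions for the standard representation on $\C^2$. The parallel functions for $\Sym^e\C^2$ are then exactly the elements of $\Sym^e\mathcal E$. For $a\in\C^3$, let $\hat a$ be the matrix by which $\sum a_j\zeta_j$ acts on $\C^2$. It is traceless, and $\hat a^2=-\frac14c^2(a\cdot a)$.

\vskip 3pt\noindent\textit{Step 1: parallel functions along a fiber.} Fix a fiber of $N$, with angle $\theta$, and a lift of it to $\tilde N$. Put $z=e^{2i\theta}$. Along the fiber $\zeta=e^{-i\theta}U(z)$, where $U$ is holomorphic in the disc and $U\cdot U=z$. Write $V=\sum a_jZ_j$. Then $a\cdot\zeta=\alpha(V)=0$ and $V\zeta=c\,\zeta\times a$, whence
$$a=-c^{-1}\,\zeta\times V\zeta=-2ic^{-1}\,U\times U'.$$
So $a$ extends holomorphically to the disc. At $z=0$ we have $U\cdot U=0$ and $U\cdot U'=\frac12$, and hence $a\cdot a=c^{-2}$. Along the fiber, the elements of $\mathcal E$ are the solutions of $V\epsilon=-\hat a\epsilon$, that is,
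$$z\,\frac{d\epsilon}{dz}=\frac i2\,\hat a(z)\,\epsilon.$$
This system has a regular singular point at $0$ with exponents $\pm\frac14$, whose difference is not an integer. Thus $\mathcal E$ has a basis $\epsilon_+,\epsilon_-$ given along the fiber by
\begin{equation}\label{frobenius}
\epsilon_\pm=e^{\pm i\theta/2}F_\pm(e^{2i\theta}).
\end{equation}
Here $F_\pm$ are holomorphic in the disc and continuous on its closure, and $F_+(0),F_-(0)$ are linearly independent.

\vskip 3pt\noindent\textit{Step 2: the flow rotates $\mathcal E$.} Let $\tilde\sigma$ be the time $\pi$ map of $V$ on $\tilde N$. It covers $\xi\mapsto-\xi$. Since the $\zeta_j$ are odd, it preserves each $Z_j$ and reverses $R$. So $\tilde\sigma^*$ acts on $\mathcal E$, and (\ref{frobenius}) gives $\tilde\sigma^*\epsilon_\pm=\pm i\epsilon_\pm$. The operator $R$ also acts on $\mathcal E$. It anticommutes with $\tilde\sigma^*$, and $R\epsilon=-\hat\zeta\epsilon$ gives $R^2=-c^2/4$. Hence $R\epsilon_+$ is a nonzero multiple of $\epsilon_-$, and after rescaling $\epsilon_-$,
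$$\phi_t^*\epsilon_+=\cos(ct/2)\,\epsilon_++\sin(ct/2)\,\epsilon_-.$$
Because $0<|c|/2=\pi/\ell<\pi/4$, the five vectors $\phi_t^*\epsilon_+$ with $t=0,1,2,3,4$ are pairwise linearly independent.

\vskip 3pt\noindent\textit{Step 3: counting linear factors.} By Lemma \ref{dimension}, $\mathcal B_1$ is a direct sum of irreducible $\mathfrak s$-modules. Let $M$ be one of them, so that $M^*\cong\Sym^e\C^2$ for some $e$. The evaluation map $\mu:N\to M^*$, $\mu(\xi)(u)=u(\xi)$, lifts to a nonzero parallel function. It is therefore a binary form
$$\mu=\sum_{j=0}^e\mu_j\,\epsilon_+^j\epsilon_-^{e-j},\qquad\mu_j\in\C.$$
Let $j$ be the least index with $\mu_j\neq0$. By (\ref{frobenius}), the lowest frequency of $\mu$ along the fiber is exactly $j-e/2$. As $M\subset\mathcal H_1$, this is an integer and is at least $-1$. So $e$ is even and $j\geq e/2-1$.

The form $\mu$ is divisible by $\epsilon_+^j$ and is fixed by $\phi_1^*$. It is therefore divisible by the $j$th powers of five pairwise independent linear forms. Hence
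$$5(e/2-1)\leq5j\leq e,$$
which forces $e\leq2$. Since $e$ is even, the frequencies of $t\mapsto\phi_t^*\mu$ are then among $0$ and $\pm c$. This function has period $1$, and $0<|c|<2\pi$, so it is constant.
\end{proof}

\proofof{Zoll Theorem}
After rescaling, the two metrics $g$ and $h$ are equivalent. By Lemma \ref{timeone} they define the same map $\Phi$, and hence the same space $\mathcal B_1$. Lemma \ref{zeta}, applied to $h$, expresses $Q$ as a sum of squares of elements of $\mathcal B_1$. Lemma \ref{weights}, applied to $g$, then gives $RQ=0$. By Lemma \ref{commute}, $g=h$. \qed

\section{\bf Theorems A--C}\label{main}

In each proof, $g$ is the metric of $X$, and $h$ is the pullback under $f$ of the metric of the target, once $f$ is known to be a local diffeomorphism. The notation is that of section \ref{spheres}.

\proofof{Theorem A}
By the Covering Theorem and Lemma \ref{smooth}, $f$ is a smooth covering and $h$ is equivalent to $g$. To prove $g=h$, we may pass to a double cover and assume that $X$ is orientable.

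If $\{G,Q\}\equiv0$, then $g=h$ by Lemma \ref{commute}. Otherwise, Lemma \ref{timeone} shows that each of $G$ and $Q$ is invariant under the time one map of the other's geodesic flow, but not under the whole flow. By the Periodicity Theorem, both metrics are Zoll metrics on $S^2$, and the Zoll Theorem gives $g=h$.

So $f$ is a Riemannian covering. If $Y=X$, a comparison of areas shows that it has one sheet. \qed

\proofof{Theorem B}
Again $f$ is a smooth covering and $h$ is equivalent to $g$. To prove $g=h$, we may assume that $X$ is simply connected. For $|t|\leq1$ and $j\in\Z$, Lemma \ref{timeone} gives $\Phi^j\psi_t\xi=\psi_t\Phi^j\xi$. The base point of this covector is within distance $1$ of that of $\Phi^j\xi$. So the $g$-geodesics determined by $\xi$ and $\psi_t\xi$ stay a bounded distance apart for all time. By the flat strip theorem \cite[II.2.13]{BH}, they agree up to a shift of time or bound a flat strip.

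Suppose the curvature is negative on some open set. For $\xi$ over this set there is no flat strip, so the Hamiltonian field of $Q$ is a combination of $R$ and the radial field. Dually, $dQ$ is a combination of $dG$ and $\alpha$. Thus $dk$ vanishes on the contact planes over an open set, and $k$ is locally constant there. By Lemma \ref{flat}, $k$ is constant, and by Lemma \ref{commute}, $g=h$.

Otherwise $X$ is the Euclidean plane. The two geodesics are parallel, so $\psi_t$ preserves the direction of $\xi$. This means $\xi_2\,\partial_{x_1}Q=\xi_1\,\partial_{x_2}Q$. Writing $Q=A\xi_1^2+B\xi_1\xi_2+C\xi_2^2$, we get
$$\partial_2A=\partial_1C=0,\qquad\partial_1A=\partial_2B,\qquad\partial_1B=\partial_2C.$$
Hence $A''(x_1)=C''(x_2)$ is constant, and $A$ and $C$ are polynomials. They have period $1$ by $\Phi$-invariance, so they are constant, and then so is $B$. Lemma \ref{commute} again gives $g=h$.

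Finally, a Riemannian covering of a simply connected surface is an isometry. \qed

\proofof{Theorem C}
Let $F$ be the set in Lemma \ref{finite}. Suppose $r\in SP_f\cap(0,\conv(X))$ is not in $F$, and rescale so that $r=1$. By \cite[Lemmas 4.2 and 4.3]{MS}, a surjective or continuous self-map that strongly preserves such a distance is bijective. So $f$ preserves the number of common neighbors of any two points. Consequently $f$ and $f^{-1}$ preserve the relations $d<2$ and $d>2$.

Since $\inj(X)>2$, for any $y\neq z$ there is a point $x$ with $d(x,y)<2<d(x,z)$. Indeed, take $x=y$ if $d(y,z)>2$, and otherwise extend the segment from $z$ through $y$ to a length slightly greater than $2$. The open sets $\{d(x,\cdot)<2\}$ and $\{d(x,\cdot)>2\}$ thus generate a Hausdorff topology, which by compactness is the topology of $X$. As $f$ permutes these sets, it is a homeomorphism.

The ball $B^x$ is the component of $X\setminus S^x$ containing $x$, so $f(D^x)=D^{f(x)}$. By Lemma \ref{smooth}, $f$ is a diffeomorphism and $h$ is equivalent to $g$. The quadratic form $k$ is $\Phi$-invariant by Lemma \ref{timeone}, and hence flow-invariant because $r\notin F$. By Lemma \ref{commute}, $g=h$. \qed

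\end{document}
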